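\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{principle}{Principle}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{computation}[theorem]{Computation}

\newcommand{\gA}{\mathcal{A}}
\newcommand{\rx}{\mathsf{rx}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Lens}{\mathsf{Lens}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\disp}{\mathsf{disp}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pull}{\mathsf{pull}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\DefEmph}[1]{\textit{\textbf{#1}}}

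\title{Reflexive graph lenses and fibrations\\ via torsorial families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reflexive graph lens describes pushforward along an edge by a function, whereas a reflexive graph fibration describes it by a functional relation. Sterling proved that univalent lenses and fibrations form equivalent types, by characterising the identity types of both and computing two roundtrips. We give a short proof that needs none of these calculations. It rests on one lemma: a torsorial family with a point over a given element is unique. The display of lenses then factors as a change of variables followed by a projection that forgets an inhabited proposition. The base graph is arbitrary, and the universe need not be closed under any type former.
\end{abstract}

\tableofcontents

\paragraph*{Conventions}
Our setting is intensional Martin-L\"of type theory with definitional $\eta$-laws for products and sums. We write $\equiv$ for definitional equality, $=$ for identity types and $\simeq$ for types of equivalences. Function extensionality is assumed throughout.\footnote{The non-dependent form suffices. It makes postcomposition with an equivalence an equivalence, which is all that the derivation of the dependent form in \citet[\S4.9]{hottbook} uses.} Thus contractibility is a proposition, and products preserve both propositions and contractible types. We fix a \emph{univalent universe} $(U,E)$, meaning only a family of types $E$ over a type $U$ such that $\sum_{Z':U}(E(Z)\simeq E(Z'))$ is contractible for each $Z:U$. We leave $E$ implicit, and call a type or family \emph{small} when it is given by codes in $U$.

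\section{Introduction}

\subsection{Pushforward as a function and as a relation}

Let $B$ be a family of types over the vertices of a reflexive graph $\gA$. There are two ways to let an edge $p:x\approx_\gA y$ act on an element $u:B(x)$. A \emph{lens} names the result $\push^p u:B(y)$. It also carries a reflexive graph structure on each $B(x)$, in which its unit law is expressed. A \emph{fibration} instead gives types $u\approx^p v$ of edges over $p$, and asks that $\sum_{v:B(y)}u\approx^p v$ be contractible. One passes from the first to the second by \emph{display}:
\[
  (u\approx^p v) :\equiv (\push^p u\approx_{B(y)} v).
\]
The main theorem of \citet[\S5.5]{sterling} says that this is an equivalence between lenses with univalent components and fibrations (Corollary~\ref{cor:main} below).

Checking an inverse directly is awkward, because display alters the components: the edges over a reflexivity datum are $\push^{\rx\,x}u\approx_{B(x)} v$ rather than $u\approx_{B(x)} v$. A roundtrip must therefore compare two unit laws across a non-trivial equivalence of graphs. We avoid this by factoring display through a type that remembers the original components:
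\[
  \text{lenses}\longrightarrow
  \text{components}\times\text{fibrations}\longrightarrow
  \text{fibrations}.
\]
The first map replaces a function by its graph and leaves the unit law untouched. The second discards an element of a proposition that any fibration inhabits. Both are equivalences.

\subsection{Discussion of related work}

\subsubsection{Lenses and fibrations of reflexive graphs}

Reflexive graph fibrations were studied in univalent foundations by \citet{rijke:thesis}, in joint work with Spitters. Displayed reflexive graphs are due to \citet{svb}. Reflexive graph lenses, their display, their duality and the theorem itself are due to \citet{sterling}, as is the observation that a fibration has univalent components.

Sterling's proof is the only earlier one that we know. It uses unbiased dependent lenses to construct path objects classifying reflexive graphs, displayed reflexive graphs and lenses. It then develops straightening and unstraightening of edges and verifies both roundtrips, the second by a calculation with concatenation of edges. Our proof of the equivalence uses none of these constructions, and we assume no result from that paper.

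\subsubsection{Functional relations}

It is well known that univalence identifies functions with functional relations: see \citet{escardo}, and \citet[Theorem~3.6]{knapp}, who credits Rijke. \citet{trocq} use this fact to change variables in a sum when presenting equivalences symmetrically, and our first map is a step of the same kind.

The results of Section~\ref{sec:torsorial} are accordingly variants of known facts. Lemma~\ref{lem:unique} is close to the theorem that the Yoneda map of a type is an embedding \citep{escardo}. Corollary~\ref{cor:path} combines the correspondence above with the fact that local smallness, in the sense of \citet{rijke:join}, is a proposition. We prove them in a form that does not require $U$ to contain identity types. Our contribution is the factorisation that reduces Sterling's theorem to these facts.

\subsection{The structure of this paper}

Section~\ref{sec:torsorial} proves the uniqueness lemma, and Section~\ref{sec:lenses} recalls the definitions of lenses and fibrations. Section~\ref{sec:main} proves the equivalence, and then checks that its inverse is the one described by Sterling.

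\section{Torsorial families and path objects}\label{sec:torsorial}

\subsection{Basic principles}

A family $P$ over a type $X$ is \DefEmph{torsorial}, in the terminology of the \texttt{agda-unimath} library, if $\sum_{v:X}P(v)$ is contractible. We use three textbook principles; for the first two see \citet[Chapters~11 and~13]{rijke:book}.

\begin{principle}[Equivalences of sums and products]\label{pr:sums}
A family of equivalences induces equivalences on sums and on products. If $e:X\to Y$ is an equivalence and $C$ is a family over $Y$, then $(x,c)\mapsto(e\,x,c)$ is an equivalence $\sum_{x:X}C(e\,x)\to\sum_{y:Y}C(y)$.
\end{principle}

\begin{principle}[Fundamental theorem of identity types]\label{pr:fundamental}
Any family of maps between two torsorial families over $X$ is a family of equivalences. In particular, if $P$ is torsorial and $a:P(u)$, then transporting $a$ gives equivalences $(u=v)\simeq P(v)$ that send $\mathbf{refl}$ to $a$.
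\end{principle}

\begin{principle}[Equivalence induction]\label{pr:induction}
Fix $P:X\to U$. To prove a statement about all $Q:X\to U$ and $e:\prod_{v:X}(P(v)\simeq Q(v))$, it is enough to treat the case where $Q$ is $P$ and each $e_v$ is the identity.
\end{principle}

The last principle holds because the type of pairs $(Q,e)$ rearranges to $\prod_{v:X}\sum_{Z:U}(P(v)\simeq Z)$, a product of contractible types.

\subsection{Uniqueness of pointed torsorial families}

For any type $X$, define the type of small torsorial families over $X$:
\[
  \Tor(X):\equiv\sum_{P:X\to U}\mathsf{isContr}\Bigl(\sum_{v:X}P(v)\Bigr).
\]
We use the same letter for an element of $\Tor(X)$ and its underlying family. We write $(c_P,\gamma_P)$ for its centre of contraction, so that $c_P:X$ and $\gamma_P:P(c_P)$.

\begin{lemma}[Uniqueness of pointed torsorial families]\label{lem:unique}
For each $u:X$, the type $\sum_{P:\Tor(X)}P(u)$ is a proposition.
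\end{lemma}

\begin{proof}
Let $(P,a)$ and $(Q,b)$ be two elements. Principle~\ref{pr:fundamental} gives equivalences
\[
  e_v:P(v)\simeq(u=v)\simeq Q(v)\qquad\text{with}\qquad e_u(a)=b.
\]
By Principle~\ref{pr:induction} we may suppose that the two underlying families coincide and that $e$ is the identity. Then $a=b$, and the two witnesses of torsoriality agree because contractibility is a proposition.
\end{proof}

\subsection{Path object structures}

\begin{definition}[Reflexive graph; path object]
A \DefEmph{reflexive graph} $\gA$ has a type $|\gA|$ of vertices, types $x\approx_\gA y$ of edges, and chosen edges $\rx\,x:x\approx_\gA x$. It is \DefEmph{univalent}, or a \DefEmph{path object}, if each family $(x\approx_\gA -)$ is torsorial.
\end{definition}

Writing $R(u)$ for the family of edges out of $u$, we see that the path objects with vertex type $X$ and small edges form the type
\[
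  \Path(X):\equiv\sum_{R:X\to\Tor(X)}\ \prod_{u:X}R(u)(u).
\]

\begin{corollary}[Uniqueness and representability]\label{cor:path}
Let $X$ be a type.
\begin{enumerate}
  \item The type $\Path(X)$ is a proposition.
  \item For each $(R,r):\Path(X)$, the map $R:X\to\Tor(X)$ is an equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), rearrange $\Path(X)$ as $\prod_{u:X}\sum_{P:\Tor(X)}P(u)$ and apply Lemma~\ref{lem:unique}.

For (2), the inverse is $P\mapsto c_P$. The pair $(u,r(u))$ lies in the contractible type $\sum_{v:X}R(u)(v)$, so $c_{R(u)}=u$. The families $R(c_P)$ and $P$ have points $r(c_P)$ and $\gamma_P$ over $c_P$, so $R(c_P)=P$ by Lemma~\ref{lem:unique}.
\end{proof}

\section{Lenses and fibrations of reflexive graphs}\label{sec:lenses}

Fix a reflexive graph $\gA$, which need be neither small nor univalent, and a family of types $B$ over $|\gA|$. We recall the definitions of \citet{sterling}, presenting each as a structure on the vertex family $B$. Throughout, $p$ ranges over edges $x\approx_\gA y$, with $u:B(x)$ and $v:B(y)$.

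\subsection{Lenses, fibrations and display}

\begin{definition}[Lenses of path objects]
An \DefEmph{oplax covariant lens of path objects} consists of a path object structure $\approx_{B(x)}$ on each $B(x)$, together with pushforwards and unitors
\[
  \push^p:B(x)\to B(y),\qquad
  \varepsilon(x,u):\push^{\rx\,x}u\approx_{B(x)}u.
\]
A \DefEmph{lax contravariant lens of path objects} has instead pullbacks and unitors
\[
  \pull^p:B(y)\to B(x),\qquad
  \varepsilon(x,u):u\approx_{B(x)}\pull^{\rx\,x}u.
\]
\end{definition}

\begin{definition}[Fibrations]
A \DefEmph{displayed reflexive graph} consists of types $u\approx^p v$ and reflexivity data $d(x,u):u\approx^{\rx\,x}u$. It is a \DefEmph{covariant fibration} if every family $(u\approx^p-)$ is torsorial, and a \DefEmph{contravariant fibration} if every family $(-\approx^p v)$ is torsorial.
\end{definition}

\begin{definition}[Display]
The \DefEmph{display} of a covariant or contravariant lens is the displayed reflexive graph with $d:\equiv\varepsilon$ in which $u\approx^p v$ is, respectively,
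\[
  \push^p u\approx_{B(y)}v
  \qquad\text{or}\qquad
  u\approx_{B(x)}\pull^p v.
\]
\end{definition}

A lens or fibration is \DefEmph{$U$-small} when its vertex family $B$ and its edge families are small.

\begin{computation}[Structures on a fixed vertex family]\label{cmp:types}
Write $\prod_{p,u}$ for the product over all $x$, $y$, $p$ and $u$, and put
\[
  K:\equiv\prod_{x:|\gA|}\Path(B(x)).
\]
We denote an element of $K$ by $(R,r)$ and its value at $x$ by $(R_x,r_x)$. Up to rearranging sums and products, the covariant lens and fibration structures on $B$ with small edges form the types
\begin{align*}
  \Lens(B)&:\equiv
  \sum_{(R,r):K}\ \ \sum_{f:\prod_{p,u}B(y)}\ \ \prod_{x,u}R_x(f(\rx\,x,u))(u),\\
  \Fib(B)&:\equiv
  \sum_{D:\prod_{p,u}\Tor(B(y))}\ \ \prod_{x,u}D(\rx\,x,u)(u).
\end{align*}
Here $f(p,u)$ is $\push^p u$, and $D(p,u)$ is the family $(u\approx^p-)$. Display becomes
\[
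  \disp((R,r),f,\varepsilon):\equiv(R_*f,\varepsilon),
  \qquad\text{where}\quad
  (R_*f)(p,u):\equiv R_y(f(p,u)).
\]
As $R_y$ takes values in $\Tor(B(y))$, this is a map $\disp:\Lens(B)\to\Fib(B)$.
\end{computation}

\subsection{Duality involution}

Let $\gA^\op$ be $\gA$ with its edges reversed.

\begin{observation}[Duality]\label{obs:duality}
Reversing all edges gives an equivalence between contravariant lenses of path objects over $\gA$ and covariant ones over $\gA^\op$, and likewise for fibrations. These equivalences commute with display.
\end{observation}

\begin{proof}
The reverse of a path object $(R,r)$ is a path object: by Principle~\ref{pr:fundamental}, the type $\sum_u R(u)(v)$ is equivalent to the contractible type $\sum_u(u=v)$. Univalence is a proposition, and on all the remaining data reversal is a definitional involution that exchanges the two halves of each definition above.
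\end{proof}

\section{Characterisation of fibred reflexive graphs}\label{sec:main}

\subsection{Display is an equivalence}

\begin{theorem}[Display on a fixed vertex family]\label{thm:display}
For any family of types $B$ over $|\gA|$, small or not, the map $\disp:\Lens(B)\to\Fib(B)$ is an equivalence.
\end{theorem}

\begin{proof}
By Computation~\ref{cmp:types}, display is the composite
\[
  \begin{array}{ccccc}
    \Lens(B)&\longrightarrow&K\times\Fib(B)&\longrightarrow&\Fib(B)\\[3pt]
    ((R,r),f,\varepsilon)&\longmapsto&((R,r),(R_*f,\varepsilon))&\longmapsto&(R_*f,\varepsilon).
  \end{array}
\]

For the first map, fix $(R,r):K$. Each $R_y$ is an equivalence by Corollary~\ref{cor:path}(2), and hence so is
\[
  R_*:\prod_{p,u}B(y)\longrightarrow\prod_{p,u}\Tor(B(y)).
\]
Put $C(D):\equiv\prod_{x,u}D(\rx\,x,u)(u)$. The type of unitors for $f$ is definitionally $C(R_*f)$. By Principle~\ref{pr:sums}, the map $(f,\varepsilon)\mapsto(R_*f,\varepsilon)$ is therefore an equivalence
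\[
  \sum_f C(R_*f)\longrightarrow\sum_D C(D)\equiv\Fib(B).
\]
Summing over $K$ shows that the first map is an equivalence.

For the second map, note that $K$ is a proposition by Corollary~\ref{cor:path}(1). Every fibration provides an element of it, namely its family of components
\[
  \comp(D,d):\equiv\lambda x.\,\bigl(\lambda u.\,D(\rx\,x,u),\ \lambda u.\,d(x,u)\bigr).
\]
So the projection $K\times\Fib(B)\to\Fib(B)$ has inverse $F\mapsto(\comp\,F,F)$.
\end{proof}

\begin{corollary}[Sterling's characterisation]\label{cor:main}
Assume function extensionality. For any reflexive graph $\gA$ and univalent universe $(U,E)$, display is an equivalence from the type of $U$-small oplax covariant lenses of path objects over $\gA$ to the type of $U$-small covariant fibrations over $\gA$. The same holds for lax contravariant lenses and contravariant fibrations.
\end{corollary}

\begin{proof}
In the covariant case, the two types are $\sum_{B:|\gA|\to U}\Lens(B)$ and $\sum_{B:|\gA|\to U}\Fib(B)$, so we sum Theorem~\ref{thm:display} over $B$. The contravariant case is the covariant case over $\gA^\op$, by Observation~\ref{obs:duality}.
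\end{proof}

\subsection{The inverse of display}

The proof of the characterisation is complete. As a supplement, we check that the inverse of display is the underlying lens of \citet[\S5.4]{sterling}, which recovers both of his roundtrip identifications.

\begin{construction}[The underlying lens]
Given $(D,d):\Fib(B)$, let $(R,r):\equiv\comp(D,d)$ and $f(p,u):\equiv c_{D(p,u)}$. For $q:D(p,u)(v)$, the contraction of $\sum_w D(p,u)(w)$ identifies its centre with $(v,q)$. Transporting $r_y(f(p,u))$ along this identification defines the \DefEmph{straightening} map
\[
  \str:D(p,u)(v)\to(R_*f)(p,u)(v).
\]
The \DefEmph{underlying lens} of $(D,d)$ is $((R,r),f,\str\circ d)$.
\end{construction}

\begin{corollary}[Roundtrips]
Taking the underlying lens is a two-sided inverse of $\disp:\Lens(B)\to\Fib(B)$.
\end{corollary}

\begin{proof}
A section of an equivalence is a two-sided inverse, so by Theorem~\ref{thm:display} it suffices to show that $(D,d)=(R_*f,\str\circ d)$. By Principle~\ref{pr:fundamental}, $\str$ is a family of equivalences. Now for \emph{any} $D':\prod_{p,u}\Tor(B(y))$ and any family of equivalences $s:D(p,u)(v)\simeq D'(p,u)(v)$, we have $(D,d)=(D',s\circ d)$. Indeed, by Principle~\ref{pr:induction} for families indexed by $(x,y,p,u,v)$, we may take $s$ to be the identity. The two sides then differ only in their witnesses of torsoriality, which lie in a proposition.
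\end{proof}

\begin{thebibliography}{9}

\bibitem[Cohen et~al.(2023)]{trocq}
Cyril Cohen, Enzo Crance and Assia Mahboubi.
\newblock Trocq: proof transfer for free, with or without univalence.
\newblock arXiv:2310.14022, 2023.

\bibitem[Escard\'o(2019)]{escardo}
Mart\'in H\"otzel Escard\'o.
\newblock Introduction to univalent foundations of mathematics with Agda.
\newblock arXiv:1911.00580, 2019.

\bibitem[Knapp(2020)]{knapp}
Cory Knapp.
\newblock Partial functions and recursion in univalent type theory.
\newblock arXiv:2011.00272, 2020.

\bibitem[Rijke(2017)]{rijke:join}
Egbert Rijke.
\newblock The join construction.
\newblock arXiv:1701.07538, 2017.

\bibitem[Rijke(2018)]{rijke:thesis}
Egbert Rijke.
\newblock \emph{Classifying Types}.
\newblock PhD thesis, Carnegie Mellon University, 2018. arXiv:1906.09435.

\bibitem[Rijke(2025)]{rijke:book}
Egbert Rijke.
\newblock \emph{Introduction to Homotopy Type Theory}.
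\newblock Cambridge University Press, 2025.

\bibitem[Schipp von Branitz and Buchholtz(2021)]{svb}
Johannes Schipp von Branitz and Ulrik Buchholtz.
\newblock Using displayed univalent graphs to formalize higher groups in univalent foundations.
\newblock Manuscript, 2021.

\bibitem[Sterling(2024)]{sterling}
Jonathan Sterling.
\newblock Reflexive graph lenses in univalent foundations.
\newblock arXiv:2404.07854, 2024.

\bibitem[Univalent Foundations Program(2013)]{hottbook}
The Univalent Foundations Program.
\newblock \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
\newblock Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
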